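\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of the monotonicity theorem]{Nef b-divisors --- A short proof of the quantitative monotonicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xia's quantitative monotonicity theorem for nef b-divisors over a compact K\"ahler manifold, in all degrees. The Cartier case is Siu's decomposition. The general case follows by approximating each nef b-divisor from above by nef Cartier b-divisors, with an error whose divisorial part is exceptional. The same approximation gives an exact formula for the loss of mass, which contains the equality version of Xia's theorem.
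\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Throughout, $X$ denotes a connected compact K\"ahler manifold and $n\geq 1$ its dimension.

Within fixed cohomology classes, more singular currents have smaller mixed mass \cite{WN19a,DDNL18}. It is natural to try to bound the loss from below by Lelong numbers. Estimates of this kind were obtained by Vu \cite{Vu21}; see \cite[\S1]{Xia2} for later work of Su and Vu. Xia \cite{Xia2} gave a general answer in terms of nef b-divisors: each prime divisor over $X$ contributes the increase of the Lelong number along it, multiplied by a restricted volume.

The proof in \cite{Xia2}, the only one we know of, is carried out on currents. It represents b-divisors by $\mathcal I$-good currents through the correspondence theorem of \cite{Xia1}, and identifies their intersection products with non-pluripolar products. An inequality for the latter is then extended in stages from logarithmic singularities to general ones. This uses $\mathcal I$-envelopes, the monotonicity of non-pluripolar products, and their continuity for the $d_S$-pseudometric.

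We show that the theorem can be proved directly in cohomology. Apart from resolution of singularities and basic facts on positive $(1,1)$-currents, the only input is Demailly's regularization theorem.

\subsection{Main results}
Fix $0\leq p\leq n-1$. Let $T,T'$ be cohomologous closed positive $(1,1)$-currents on $X$ with $T\preceq_{\mathcal I}T'$. This means that
\[
\delta(D)\coloneqq \nu(T,D)-\nu(T',D)\geq 0
\]
for every prime divisor $D$ over $X$, where $\nu$ is the generic Lelong number. Let $\bD(T),\bD(T')$ be the associated nef b-divisors. For nef b-divisors $\bD_1,\dots,\bD_p$ over $X$, the loss of mass is the b-class
\[
L(\bD_1,\dots,\bD_p)\coloneqq \bD_1\cap\dots\cap\bD_p\cap\bD(T')-\bD_1\cap\dots\cap\bD_p\cap\bD(T).
\]
The following is the main theorem of \cite[\S1.2 and \S5]{Xia2}.

\begin{maintheorem}[Xia]\label{thm:A}
For all nef b-divisors $\bD_1,\dots,\bD_p$ over $X$,
\begin{equation}\label{eq:A}
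L(\bD_1,\dots,\bD_p)\geq \sum_{D/X}\delta(D)\vol_{|D}(\bD_1,\dots,\bD_p).
\end{equation}
The sum, indexed by all prime divisors over $X$, converges. If the $\bD_i$ are nef Cartier b-divisors, then \eqref{eq:A} is an equality.
\end{maintheorem}

As Xia notes, the Cartier case comes straight from Siu's decomposition. The obstacle to passing to the limit is that $\vol_{|D}$ is not monotone. In the toric dictionary it is the area of a face of a convex body, and polytopes shrinking to the body need not have any facet in that direction. The approximation must therefore be chosen with care. Given a nef b-divisor $\bD$, a model $Y$ and a K\"ahler class $\eta$ on $Y$, Lemma~\ref{lma:major} produces a nef Cartier b-divisor $\bA$ such that on every higher model $g\colon Z\to Y$,
\[
\bA_Z=\bD_Z+g^*\eta+\{\text{an effective $g$-exceptional divisor}\}.
\]
The error remains pseudoeffective after restriction to any prime divisor coming from $Y$. Replacing $\bD$ by $\bA$ can thus only increase the corresponding terms of \eqref{eq:A}, and Theorem~\ref{thm:A} follows.

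The same lemma computes the loss exactly, in terms of the movable intersection product $\langle\bullet\rangle$.

\begin{maintheorem}\label{thm:B}
For all nef b-divisors $\bD_1,\dots,\bD_p$ over $X$,
\begin{equation}\label{eq:B1}
L(\bD_1,\dots,\bD_p)_X=\lim_{\pi\colon Y\to X}\ \sum_{D\subseteq Y}\delta(D)\,\pi_*\bigl(\langle\bD_{1,Y}\cdots\bD_{p,Y}\rangle\cdot\{D_Y\}\bigr).
\end{equation}
If $p=n-1$ and $\bD$ is a big and nef b-divisor, then
\begin{equation}\label{eq:B2}
L(\bD,\dots,\bD)=\lim_{\pi\colon Y\to X}\ \sum_{D\subseteq Y}\delta(D)\vol_{Y|D}(\bD_Y),
\end{equation}
where $\vol_{Y|D}$ is the numerical restricted volume of a class.
\end{maintheorem}

Formula \eqref{eq:B2} is the equality version of Xia's theorem. It is proved in \cite{Xia2} for projective $X$, and in general assuming the transcendental Morse inequality, which Tosatti \cite{Tos26} has since established. We need that inequality only to pass from \eqref{eq:B1} to \eqref{eq:B2}.

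Several ideas below are borrowed. Defining an intersection product as an infimum over nef Cartier majorants, and its upper semicontinuity, come from the algebraic theory of Boucksom--de~Fernex--Favre \cite[\S4]{BdFF12} and Dang--Favre \cite{DF22}. Cartier approximation from above is due to Dang--Favre in the projective case and to Xia \cite{Xia1} in the K\"ahler case. Lemma~\ref{lma:major} is a direct version of it that keeps track of the error, and its proof extends the argument for the negativity lemma in \cite[\S3]{Xia2}. Traces and restricted volumes of b-divisors are due to Xia \cite{Xia1,Xia2}. Our contribution is the shorter route through these notions.

We construct everything we use, and quote no lemma of \cite{Xia2}. Appendix~\ref{sec:app} checks that our definitions agree with the ones there. We do not revisit the results of \cite{Xia2} on $\mathcal I$-good currents, which are no longer needed, or the applications in its last two sections.

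\section{Preliminaries}

\subsection{Models and positivity}
A \emph{model} is a bimeromorphic morphism $\pi\colon Y\to X$ from a compact K\"ahler manifold. Models are directed by domination, and finite compositions of blow-ups with smooth centers are cofinal \cite{Hir75}. A \emph{prime divisor $D$ over $X$} is a prime divisor on some model, identified with its strict transforms. If it is a divisor on $Y$, we write $D\subseteq Y$ and call that divisor $D_Y$.

A \emph{b-class} $\bT$ of degree $q$ is a family of classes $\bT_Y\in \mathrm H^{q,q}(Y,\R)$ compatible with pushforward. It is determined by its components on any cofinal set of models, so b-classes over $X$ and over a model of $X$ are the same thing. Convergence is componentwise. A \emph{b-divisor} is a b-class of degree $1$. For $(1,1)$-classes, $\alpha\leq\beta$ means that $\beta-\alpha$ is pseudoeffective, and b-divisors are compared componentwise.

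Products and restricted volumes are compared by duality, as in \cite{Xia2}. A \emph{test form} for degree $q$ is a smooth closed weakly positive $(n-q,n-q)$-form $F$ on a model $Y$. Pullbacks of test forms are test forms, and the number $\bT\cdot F\coloneqq\bT_Y\cdot\{F\}$ does not change when $F$ is pulled back to a higher model. We omit such pullbacks from the notation. We write $\bT\geq\bT'$ if $\bT\cdot F\geq\bT'\cdot F$ for all test forms $F$. Two elementary facts will be used; see \cite[Chapter~III, \S1]{Dem}.
\begin{itemize}
\item[(P1)] The classes of test forms on $Y$, and even those of strongly positive ones, span $\mathrm H^{n-q,n-q}(Y,\R)$. Indeed, a closed real form becomes strongly positive after adding a large multiple of a power of a K\"ahler form.
\item[(P2)] If $\alpha_1,\dots,\alpha_{q-1}$ are nef and $\beta\geq0$, then $\alpha_1\cdots\alpha_{q-1}\cdot\beta\cdot F\geq0$. Indeed, the wedge product of $F$ with $q-1$ K\"ahler forms is a positive $(n-1,n-1)$-form.
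\end{itemize}

\subsection{Currents and nef b-divisors}
From now on, a \emph{current} is a closed positive $(1,1)$-current. It is \emph{non-divisorial} if its generic Lelong number along each prime divisor of the manifold is zero. We use the following standard results on a compact K\"ahler manifold $Y$.
\begin{itemize}
\item[(F1)] The modified nef classes form a closed convex cone, lying between the nef and pseudoeffective cones and preserved by bimeromorphic pushforward. The class of a non-divisorial current is modified nef, and each big modified nef class contains such a current. A modified nef class restricts to a pseudoeffective class on each smooth prime divisor. See \cite[\S\S2--3]{Bou04}.
\item[(F2)] If $R$ is a current and $\eta$ is a K\"ahler class, then $\{R\}+\eta$ contains a current with analytic singularities that is less singular than $R$. This is Demailly's regularization \cite{Dem92}.
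\item[(F3)] On a suitable model, a current with analytic singularities pulls back to the sum of an effective divisor and a current with locally bounded potentials. The class of the latter is nef \cite{Dem92}.
\end{itemize}

A b-divisor is \emph{nef} if all its components are modified nef. A b-divisor $\bA$ is \emph{nef Cartier}, \emph{realized on $Y$}, if $\bA_Y$ is nef and $\bA_Z=g^*\bA_Y$ for every model $g\colon Z\to Y$. For a current $S$ on $X$, Siu's decomposition defines the nef b-divisor
\[
\bD(S)_Y\coloneqq\pi^*\{S\}-\sum_{D\subseteq Y}\nu(S,D)\{D_Y\}.
\]
The same definition applies to currents on models. By (F3), $\bD(S)$ is nef Cartier when $S$ has analytic singularities. For the currents $T,T'$ of the introduction, we have
\begin{equation}\label{eq:siu}
\bD(T')_Y-\bD(T)_Y=\sum_{D\subseteq Y}\delta(D)\{D_Y\}.
\end{equation}

\section{Intersection theory}

\subsection{Cartier majorants}
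The next lemma contains all the analysis needed for Theorem~\ref{thm:A}. Divisors have real coefficients.

\begin{lemma}\label{lma:major}
Let $\bD$ be a nef b-divisor, and let $\lambda=(Y,\eta)$ consist of a model and a K\"ahler class on it. There is a nef Cartier b-divisor $\bD^\lambda$ such that, for every model $g\colon Z\to Y$,
\begin{align}
g^*\bD_Y&=\bD_Z+\{E\},\label{eq:neg}\\
\bD^\lambda_Z&=\bD_Z+g^*\eta+\{G\},\label{eq:major}
\end{align}
for some $g$-exceptional divisors $0\leq G\leq E$.
\end{lemma}
\begin{proof}
Let $R$ be a current with minimal singularities in $\bD_Y+\frac12\eta$. By (F2), there is a current $S\in\bD_Y+\eta$ with analytic singularities that is less singular than $R$. Set $\bD^\lambda\coloneqq\bD(S)$.

Given $g$, the class $\bD_Z+\frac12g^*\eta$ is big and modified nef, so it contains a non-divisorial current $Q$. The currents $g^*g_*Q$ and $Q$ agree outside the exceptional locus. By the support theorem,
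\[
g^*g_*Q=Q+[E]
\]
with $E$ exceptional, and $E\geq0$ because $Q$ is non-divisorial. Taking classes gives \eqref{eq:neg}.

The current $g_*Q$ is cohomologous to $R$, hence more singular than $S$. Therefore the divisorial part $E'$ of $g^*S$ satisfies $0\leq E'\leq E$. Since $\bD^\lambda_Z=g^*(\bD_Y+\eta)-\{E'\}$, we obtain \eqref{eq:major} with $G=E-E'$.
\end{proof}

We say that a net of b-divisors $\bD^j$ tends to $\bD$ \emph{from above} if $\bD^j\to\bD$ and $\bD^j\geq\bD$ for all $j$. The net need not be monotone.

The pairs $\lambda$ form a directed set if we declare $(Z,\zeta)\geq(Y,\eta)$ when there is a morphism of models $g\colon Z\to Y$ and $g_*\zeta\leq\eta$. In that case, \eqref{eq:major} gives
\[
0\leq \bD^{(Z,\zeta)}_Y-\bD_Y=g_*\zeta\leq\eta.
\]
As $\eta$ can be arbitrarily small, \emph{$\bD^\lambda$ tends to $\bD$ from above}.

\subsection{The intersection product}
The product of nef Cartier b-divisors is the b-class given by the cup product on each model that realizes all of them. By (P2), it is non-negative and increasing in each variable. The empty product is $1$.

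\begin{proposition}\label{prop:prod}
For nef b-divisors $\bD_1,\dots,\bD_q$, there is a unique b-class $\bD_1\cap\dots\cap\bD_q$ such that, for every test form $F$,
\begin{equation}\label{eq:inf}
(\bD_1\cap\dots\cap\bD_q)\cdot F=\inf\bigl\{(\bB_1\cap\dots\cap\bB_q)\cdot F:\ \bB_i\geq\bD_i\text{ nef Cartier}\bigr\}.
\end{equation}
This extends the product of nef Cartier b-divisors, and gives $\bD_1$ when $q=1$. Moreover:
\begin{enumerate}
\item The product is non-negative and increasing in each variable.
\item If nef b-divisors $\bD_i^j$ tend to $\bD_i$ from above, then $\bD_1^j\cap\dots\cap\bD_q^j\to\bD_1\cap\dots\cap\bD_q$.
\item If $\bA$ is nef Cartier and realized on $Y$, then
\[
(\bA\cap\bD_1\cap\dots\cap\bD_q)_Y=\bA_Y\cdot(\bD_1\cap\dots\cap\bD_q)_Y.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Denote the infimum by $I_F(\bD_\bullet)$. It is non-negative and increasing in each variable, and in the nef Cartier case it is attained at $\bB_i=\bD_i$.

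Let $\bD_i^j$ be as in (2). Take nef Cartier $\bB_i\geq\bD_i$, a model $Y$ realizing them, and a K\"ahler form $\omega$ on $Y$. For $\epsilon>0$ and all large $j$, we have $\bD^j_{i,Y}\leq\bB_{i,Y}+\epsilon\{\omega\}$. By \eqref{eq:neg}, this implies $\bD_i^j\leq\bB_i+\epsilon\bD(\omega)$. Hence, for large $j$,
\[
I_F(\bD_\bullet)\leq I_F(\bD^j_\bullet)\leq\Bigl(\bigl(\bB_1+\epsilon\bD(\omega)\bigr)\cap\dots\cap\bigl(\bB_q+\epsilon\bD(\omega)\bigr)\Bigr)\cdot F.
\]
Since $\epsilon$ and the $\bB_i$ are arbitrary, $I_F(\bD_\bullet^j)\to I_F(\bD_\bullet)$.

Apply this to the nets $\bD_i^\lambda$. By (P1), the b-classes $\bD_1^\lambda\cap\dots\cap\bD_q^\lambda$ converge, and their limit is the unique b-class satisfying \eqref{eq:inf}. We have also proved (1) and (2). Assertion (3) is the projection formula when the $\bD_i$ are nef Cartier, and follows in general from (2).
\end{proof}

\section{Restricted volume}
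Fix a prime divisor $D$ over $X$. Call a model $Z$ \emph{adapted} if $D\subseteq Z$ and $D_Z$ is smooth. Adapted models are cofinal, by embedded resolution. The manifolds $D_Z$ are in turn cofinal among the models of any one of them, since a smooth center in $D_Z$ can be blown up in $Z$. Models and b-classes \emph{over $D$} will mean those over these manifolds.

\subsection{The trace operator}
Here we assume $n\geq2$; for $n=1$ we have $p=0$ and no traces occur.

Let $\bD$ be a nef b-divisor over $X$, and $W$ a model over $D$. For every sufficiently high adapted $Z$ there is a morphism $h_Z\colon D_Z\to W$, and we put
\begin{equation}\label{eq:trace}
(\Tr_D\bD)_W\coloneqq\lim_Z\, h_{Z*}\bigl(\bD_Z|_{D_Z}\bigr).
\end{equation}
The terms are pseudoeffective by (F1). They decrease by \eqref{eq:neg}, because a divisor that is exceptional over an adapted model does not have $D$ as a component. So the limit exists, and defines a b-divisor $\Tr_D\bD$ over $D$, additive and homogeneous in $\bD$. If $\bA$ is nef Cartier and realized on an adapted $Z$, then $\Tr_D\bA$ is the nef Cartier b-divisor realized by $\bA_Z|_{D_Z}$.

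\begin{lemma}\label{lma:trace}
Let $\bD^j\to\bD$ be a convergent net of nef b-divisors. Suppose that, for each $j$, we have $(\bD^j_Z-\bD_Z)|_{D_Z}\geq0$ for all sufficiently high adapted $Z$. Then $\Tr_D\bD^j$ tends to $\Tr_D\bD$ from above.
\end{lemma}
\begin{proof}
The inequality $\Tr_D\bD^j\geq\Tr_D\bD$ is immediate from \eqref{eq:trace}. Let $\kappa$ be a K\"ahler class on $W$. Then $(\Tr_D\bD)_W\cdot\kappa^{n-2}$ is an infimum of continuous functions of $\bD$, hence upper semicontinuous. So the pseudoeffective classes $(\Tr_D\bD^j-\Tr_D\bD)_W$ have $\kappa$-mass tending to zero, and therefore tend to zero.
\end{proof}

\begin{corollary}\label{cor:trace}
If $\lambda=(Y,\eta)$ and $D\subseteq Y$, then $\Tr_D\bD^\lambda\geq\Tr_D\bD$. Moreover, $\Tr_D\bD$ is nef.
\end{corollary}
\begin{proof}
In \eqref{eq:major}, the divisor $G$ is exceptional over $Y$, so $D_Z$ is not one of its components. Thus $(g^*\eta+\{G\})|_{D_Z}\geq0$. By Lemma~\ref{lma:trace}, the nef Cartier b-divisors $\Tr_D\bD^\lambda$, for such $\lambda$, tend to $\Tr_D\bD$ from above. Nefness is a closed condition by (F1).
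\end{proof}

\subsection{The restricted volume}
For nef b-divisors $\bD_1,\dots,\bD_p$ over $X$ and an adapted model $Z$, with inclusion $\iota\colon D_Z\hookrightarrow Z$, set
\[
\vol_{|D}(\bD_1,\dots,\bD_p)_Z\coloneqq\iota_*\bigl(\Tr_D\bD_1\cap\dots\cap\Tr_D\bD_p\bigr)_{D_Z}.
\]
These classes are compatible with pushforward, so they define a b-class of degree $p+1$ over $X$. Test forms on $Z$ restrict to test forms on $D_Z$. Hence Corollary~\ref{cor:trace} and Proposition~\ref{prop:prod}(1), applied over $D$, give
\begin{equation}\label{eq:key}
0\leq\vol_{|D}(\bD_1,\dots,\bD_p)\leq\vol_{|D}(\bD_1^\lambda,\dots,\bD_p^\lambda)
\end{equation}
whenever $\lambda=(Y,\eta)$ and $D\subseteq Y$.

Suppose that $\bA_1,\dots,\bA_p$ are nef Cartier and realized on $Y$. On an adapted model $g\colon Z\to Y$, their restricted volume is $g^*(\bA_{1,Y}\cdots\bA_{p,Y})\cdot\{D_Z\}$. Pushing forward, we get
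\begin{equation}\label{eq:volcart}
\vol_{|D}(\bA_1,\dots,\bA_p)_Y=
\begin{cases}
\bA_{1,Y}\cdots\bA_{p,Y}\cdot\{D_Y\},&\text{if }D\subseteq Y,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\section{Quantitative monotonicity theorem}

\subsection{The inequality}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\textbf{Step~1}. Suppose that the $\bD_i$ are nef Cartier, and let $Y$ realize them. By Proposition~\ref{prop:prod}(3), \eqref{eq:siu} and \eqref{eq:volcart},
\[
\begin{aligned}
L(\bD_1,\dots,\bD_p)_Y&=\bD_{1,Y}\cdots\bD_{p,Y}\cdot\sum_{D\subseteq Y}\delta(D)\{D_Y\}\\
&=\sum_{D/X}\delta(D)\vol_{|D}(\bD_1,\dots,\bD_p)_Y.
\end{aligned}
\]
Such models are cofinal, so \eqref{eq:A} holds with equality.

\textbf{Step~2}. In general, fix a test form $F$ and a finite set $\Sigma$ of prime divisors over $X$. For all large $\lambda=(Y,\eta)$, every member of $\Sigma$ is a divisor on $Y$. Step~1 and \eqref{eq:key} then give
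\[
\begin{aligned}
L(\bD_1^\lambda,\dots,\bD_p^\lambda)\cdot F&=\sum_{D/X}\delta(D)\vol_{|D}(\bD_1^\lambda,\dots,\bD_p^\lambda)\cdot F\\
&\geq\sum_{D\in\Sigma}\delta(D)\vol_{|D}(\bD_1,\dots,\bD_p)\cdot F.
\end{aligned}
\]
By Proposition~\ref{prop:prod}(2), the left-hand side tends to $L(\bD_1,\dots,\bD_p)\cdot F$. Thus, after pairing with any $F$, the series in \eqref{eq:A} has non-negative terms, and its finite partial sums are at most $L(\bD_1,\dots,\bD_p)\cdot F$. By (P1) the series converges on every model, and \eqref{eq:A} follows.
\end{proof}

\subsection{The equality}
Non-pluripolar products enter only here, through the definition of the movable product \cite[\S1]{BEGZ10}. For big classes, $\langle\alpha_1\cdots\alpha_p\rangle$ is the class of the non-pluripolar product of currents with minimal singularities. For pseudoeffective classes, it is the limit of $\langle(\alpha_1+\epsilon\eta)\cdots(\alpha_p+\epsilon\eta)\rangle$ as $\epsilon\to0+$, for any K\"ahler class $\eta$.

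We use \cite[Theorem~1.16]{BEGZ10} in the following form. Consider currents whose potentials are locally bounded outside a proper analytic subset; this includes currents with minimal singularities in big classes. If each factor of a non-pluripolar product of such currents is replaced by a less singular cohomologous one, then the pairing with any closed strongly positive form does not decrease.

\begin{proposition}\label{prop:mov}
For nef b-divisors $\bD_1,\dots,\bD_p,\bE$ over $X$,
\[
(\bD_1\cap\dots\cap\bD_p\cap\bE)_X=\lim_{\pi\colon Y\to X}\pi_*\bigl(\langle\bD_{1,Y}\cdots\bD_{p,Y}\rangle\cdot\bE_Y\bigr).
\]
\end{proposition}
\begin{proof}
\textbf{Step~1}. Fix a model $Y$ and a K\"ahler form $\omega$ on it, with class $\eta$. Let $R_i,S_i$ be the currents in the proof of Lemma~\ref{lma:major} for $\bD_i$ and $(Y,\epsilon\eta)$. Put $\bA_i=\bD(S_i)$ and $\gamma_\epsilon=(\bA_1\cap\dots\cap\bA_p)_Y$. Computing on a resolution as in (F3), we see that $\gamma_\epsilon$ is the class of the non-pluripolar product of the $S_i$. Now $S_i$ is cohomologous to $R_i+\frac\epsilon2\omega$, and less singular. The result just quoted and multilinearity show that, against closed strongly positive forms,
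\[
\Bigl\langle\prod_{i}\bigl(\bD_{i,Y}+\tfrac\epsilon2\eta\bigr)\Bigr\rangle\leq\gamma_\epsilon\leq\Bigl\langle\prod_i\bigl(\bD_{i,Y}+\epsilon\eta\bigr)\Bigr\rangle.
\]
By (P1), $\gamma_\epsilon\to\langle\bD_{1,Y}\cdots\bD_{p,Y}\rangle$ as $\epsilon\to0+$.

\textbf{Step~2}. Fix a test form $F$ on $X$ and nef Cartier majorants $\bB_i\geq\bD_i$ and $\bB\geq\bE$. Apply Step~1 to any $Y$ realizing these majorants, and let $g\colon Z\to Y$ realize the $\bA_i$. Lemma~\ref{lma:major} gives
\[
\bE_Z\leq g^*\bE_Y\leq g^*\bB_Y,\qquad \bA_{i,Z}\leq g^*(\bB_{i,Y}+\epsilon\eta).
\]
By Proposition~\ref{prop:prod} and (P2), it follows that
\[
\begin{aligned}
(\bD_1\cap\dots\cap\bD_p\cap\bE)\cdot F&\leq\bA_{1,Z}\cdots\bA_{p,Z}\cdot\bE_Z\cdot F\\
&\leq\gamma_\epsilon\cdot\bE_Y\cdot F\\
&\leq\gamma_\epsilon\cdot\bB_Y\cdot F\leq\prod_i(\bB_{i,Y}+\epsilon\eta)\cdot\bB_Y\cdot F.
\end{aligned}
\]
Letting $\epsilon\to0+$, we find that for all sufficiently high $Y$,
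\[
(\bD_1\cap\dots\cap\bD_p\cap\bE)\cdot F\leq\langle\bD_{1,Y}\cdots\bD_{p,Y}\rangle\cdot\bE_Y\cdot F\leq(\bB_1\cap\dots\cap\bB_p\cap\bB)\cdot F.
\]
We conclude by \eqref{eq:inf} and (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:mov} to $\bE=\bD(T')$ and to $\bE=\bD(T)$, subtract, and use \eqref{eq:siu}. This proves \eqref{eq:B1}.

If $\bD$ is big, that is, if $\inf_Y\vol\bD_Y>0$, then every $\bD_Y$ is big. For a big class $\alpha$ and a prime divisor $D$ on a compact K\"ahler manifold $Y$, one has
\[
\langle\alpha^{n-1}\rangle\cdot\{D\}=\frac1n\left.\frac{\mathrm d}{\mathrm dt}\right|_{t=0}\vol(\alpha+t\{D\})=\vol_{Y|D}(\alpha).
\]
The first equality follows from the transcendental Morse inequality; see \cite{WN19b} for projective $Y$ and \cite[Corollary~1.2]{Tos26} in general. The second is proved in \cite{WN21,Vu23}. The same identity is the external input in \cite{Xia2}. Substituting it into \eqref{eq:B1} gives \eqref{eq:B2}.
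\end{proof}

\appendix

\section{Comparison of definitions}\label{sec:app}
The restricted volume in \cite{Xia2} is built from the product and the trace by the same formula as ours, so it suffices to compare these two operations.

\subsection{The product}
In \cite[\S3]{Xia2}, factors are multiplied one at a time. A nef Cartier factor acts by cup product on the models realizing it. A general nef factor is replaced by a sequence of nef Cartier b-divisors decreasing to it, and one takes the limit. Our product obeys both rules, by Proposition~\ref{prop:prod}(3) and (2). The two products therefore agree, by induction on the number of factors.

\subsection{The trace}
The trace of a b-divisor was introduced in \cite[\S7]{Xia1} directly in terms of b-divisors, and we claim no novelty for \eqref{eq:trace}. In \cite[\S4]{Xia2} it is instead defined through the trace of currents of Darvas--Xia, as follows. Let $D\subseteq Y$, and identify currents on the normalization of $D_Y$ with their pullbacks to a resolution. Suppose first that $\bD=\bD(S)$ for a non-divisorial K\"ahler current $S$ on $Y$. Take a quasi-equisingular approximation $S_j\in\{S\}$, and let $\Tr_DS\in\{S\}|_D$ be a $d_S$-limit of the $S_j|_D$. The trace of $\bD$ is then defined to be $\bD(\Tr_DS)$.

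To unwind this definition, we recall two facts from \cite[Chapters~6--7]{Xia3}. The $S_j$ have analytic singularities and become more singular as $j$ grows, and $\nu(S_j,E)$ increases to $\nu(S,E)$ for each prime divisor $E$ over $Y$. Generic Lelong numbers are $d_S$-continuous, so those of $S_j|_D$ increase to those of $\Tr_DS$. By monotone convergence in Siu's decomposition,
\[
\bD(S_j)\to\bD(S),\qquad\bD(S_j|_D)\to\bD(\Tr_DS).
\]
Restricting the decomposition (F3) to $D_Z$, on an adapted model $Z$ resolving $S_j$, shows that $\bD(S_j|_D)=\Tr_D\bD(S_j)$ in the sense of \eqref{eq:trace}. Moreover, on any adapted $Z$ dominating $Y$,
\[
\bD(S_j)_Z-\bD(S)_Z=\sum_{E\subseteq Z}\bigl(\nu(S,E)-\nu(S_j,E)\bigr)\{E_Z\}.
\]
The coefficients are non-negative and that of $D_Z$ vanishes, so this class restricts to a pseudoeffective class on $D_Z$. Lemma~\ref{lma:trace} now gives
\[
\Tr_D\bD(S)=\lim_j\Tr_D\bD(S_j)=\bD(\Tr_DS).
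\]

For a general nef $\bD$, the trace in \cite{Xia2} is the limit as $\epsilon\to0+$ of the traces of $\bD+\epsilon\bD(\omega)$, where $\omega$ is a K\"ahler form on $Y$. These b-divisors are of the preceding type by \cite{Xia1}. Since \eqref{eq:trace} is additive and homogeneous, the limit is our $\Tr_D\bD$.

\begin{thebibliography}{DDNL18}

\bibitem[Bou04]{Bou04}
S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 45--76.

\bibitem[BdFF12]{BdFF12}
S.~Boucksom, T.~de~Fernex and C.~Favre, \emph{The volume of an isolated singularity}, Duke Math. J. \textbf{161} (2012), 1455--1520.

\bibitem[BEGZ10]{BEGZ10}
S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem[DF22]{DF22}
N.-B.~Dang and C.~Favre, \emph{Intersection theory of nef b-divisor classes}, Compos. Math. \textbf{158} (2022), 1563--1594.

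\bibitem[DDNL18]{DDNL18}
T.~Darvas, E.~Di~Nezza and C.~H.~Lu, \emph{Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity}, Anal. PDE \textbf{11} (2018), 2049--2087.

\bibitem[Dem92]{Dem92}
J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[Dem12]{Dem}
J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[Hir75]{Hir75}
H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem[Tos26]{Tos26}
V.~Tosatti, \emph{Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\bibitem[Vu21]{Vu21}
D.-V.~Vu, \emph{Loss of mass of non-pluripolar products}, arXiv:2101.05483.

\bibitem[Vu23]{Vu23}
D.-V.~Vu, \emph{Derivative of volumes of big cohomology classes}, arXiv:2307.15909.

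\bibitem[WN19a]{WN19a}
D.~Witt~Nystr\"om, \emph{Monotonicity of non-pluripolar Monge--Amp\`ere masses}, Indiana Univ. Math. J. \textbf{68} (2019), 579--591.

\bibitem[WN19b]{WN19b}
D.~Witt~Nystr\"om, \emph{Duality between the pseudoeffective and the movable cone on a projective manifold}, with an appendix by S.~Boucksom, J. Amer. Math. Soc. \textbf{32} (2019), 675--689.

\bibitem[WN21]{WN21}
D.~Witt~Nystr\"om, \emph{Deformations of K\"ahler manifolds to normal bundles and restricted volumes of big classes}, arXiv:2103.03660.

\bibitem[Xia26a]{Xia1}
M.~Xia, \emph{Transcendental b-divisors I --- Correspondence with currents}, arXiv:2603.14348.

\bibitem[Xia26b]{Xia2}
M.~Xia, \emph{Transcendental b-divisors II --- Monotonicity theorem}, arXiv:2603.14362.

\bibitem[Xia26c]{Xia3}
M.~Xia, \emph{Singularities in global pluripotential theory}, arXiv:2611.33697.

\end{thebibliography}

\end{document}
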